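\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Regularized $\zeta_\Delta(1)$ for Arbitrary Measures on Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a measure of mass $A$ on a compact Riemann surface $X$, not concentrated at one point, and let $\lambda_j$ be the eigenvalues of the associated Laplacian. We prove that $\frac{4\pi}{A}\sum_{j\le N}\lambda_j^{-1}-\log N$ always has a limit $\gamma(X,\mu)\in(-\infty,+\infty]$, which determines $\reg\zeta_\Delta(1)$. The limit is finite exactly when $\mu$ has a density in $L\log L$. In that case Steiner's relation and the explicit formula of Kokotov and Korikov for polyhedra remain valid. We then minimize $\gamma(X,\mu)$ over all surfaces of genus $g$ and all measures. The infimum equals $2\gamma-\log g+o(1)$ as $g\to\infty$, where $\gamma$ is Euler's constant. For $g=1$ it is attained only by the flat hexagonal torus.
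\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g$ and let $\mu$ be a positive Borel measure on $X$ of finite mass $A$. Put $\hat\mu=\mu/A$. The Dirichlet integral $D(u)=\int_X|\nabla u|^2$ depends only on the complex structure, so one can define $0\le\lambda_1\le\lambda_2\le\cdots$ by
\begin{equation}\label{eig}
\frac1{\lambda_j}=\sup_{\mathcal V}\ \min_{0\ne u\in\mathcal V}\frac{\Var_\mu(u)}{D(u)},\qquad \Var_\mu(u)=\min_{c\in\mathbb R}\int_X(u-c)^2\dd\mu,
\end{equation}
where $\mathcal V$ runs over the $j$-dimensional subspaces of $C^\infty(X)/\mathbb R$ (cf.\ \cite{Kokarev}). Note that
\begin{itemize}
\item if $\mu$ is the area measure of a conformal metric with positive density in $L^p$, $p>1$, then the $\lambda_j$ are the non-zero eigenvalues of the Friedrichs Laplacian $\Delta$. This covers smooth metrics, polyhedra, and all Alexandrov surfaces of bounded integral curvature without cusps (see \cite{Troyanov});
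\item if $\mu$ is concentrated at one point, then all the numbers \eqref{eig} vanish. We exclude this case throughout.
\end{itemize}
With $\zeta_\Delta(s)=\sum_j\lambda_j^{-s}\in(0,+\infty]$ for real $s>1$, we study the limits
\begin{equation}\label{limits}
\reg\zeta_\Delta(1)=\lim_{s\downarrow1}\Bigl(\zeta_\Delta(s)-\frac{A}{4\pi(s-1)}\Bigr),\qquad
\gamma(X,\mu)=\lim_{N\to\infty}\Bigl(\frac{4\pi}A\sum_{j=1}^N\frac1{\lambda_j}-\log N\Bigr).
\end{equation}
The second is invariant under rescaling of $\mu$. The letter $\gamma$ alone denotes Euler's constant.

For a smooth metric with Green function $G$ and Robin mass $m(x)=\lim_{y\to x}[G(x,y)+\frac1{2\pi}\log d(x,y)]$, Steiner's relation \cite{Steiner} reads
\begin{equation}\label{steiner}
\reg\zeta_\Delta(1)=\int_X\Bigl(m-\frac{\log2-\gamma}{2\pi}\Bigr)\dd\mu,
\end{equation}
and the conformal variation of this quantity was found by Morpurgo \cite{Morpurgo}. Kokotov and Korikov \cite{KK} proved \eqref{steiner} for polyhedra, and for conical metrics that are flat near their vertices. They deduced an expression for $\reg\zeta_\Delta(1)$ through the holomorphic invariants of $X$. Their proof rests on the explicit heat kernel of a cone. For densities in $L\log L$, the leading term of the eigenvalue asymptotics goes back to Solomyak \cite{Solomyak} (see \cite{Ponge} for closed manifolds), but it does not give the existence of the limits \eqref{limits}.

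We remove all regularity assumptions from the main theorems of \cite{KK}, and then study the infimum of $\gamma(X,\mu)$. The results fall into three groups.

{\bf 1.} Let $h$ be a smooth conformal metric of unit area on $X$, with area measure $\mu_h$, Green function $G_h$ and Robin mass $m_h$. Introduce the energy and the entropy
\[
\E_h(\hat\mu)=\iint G_h\dd\hat\mu\dd\hat\mu,\qquad \Ent_h(\hat\mu)=\int_Xf\log f\dd\mu_h\quad\text{if }\hat\mu=f\mu_h.
\]
We put $\Ent_h(\hat\mu)=+\infty$ if $\mu$ is not absolutely continuous. Our main result, proved in Section~\ref{sec2}, is the following.

\begin{Theorem}\label{main}
For every $\mu$, both limits \eqref{limits} exist in $(-\infty,+\infty]$, and
\begin{equation}\label{link}
\reg\zeta_\Delta(1)=\frac A{4\pi}\Bigl(\gamma(X,\mu)+\log\frac A{4\pi}\Bigr).
\end{equation}
They are finite if and only if $\Ent_h(\hat\mu)<\infty$, that is, $\mu$ has a density in $L\log L$. In that case
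\begin{equation}\label{formula}
\gamma(X,\mu)=2\gamma+\log\pi+4\pi\int_Xm_h\dd\hat\mu+\Ent_h(\hat\mu)-4\pi\E_h(\hat\mu).
\end{equation}
\end{Theorem}

For example, a density which behaves like $|z|^{-2}|\log|z||^{-\beta}$ near a point and is bounded elsewhere gives a finite value exactly when $\beta>2$. We do not assert that $\zeta_\Delta$ continues meromorphically for general $\mu$. In place of a parametrix, the proof uses the convexity of $\sum_{j\le N}\lambda_j^{-1}$ in $\mu$.

If the entropy is finite, the potential $U=\int G_h(\cdot,y)\dd\hat\mu(y)$ is continuous, and the Green function of $\mu$ is $G(x,y)=G_h(x,y)-U(x)-U(y)+\E_h(\hat\mu)$. Define
\begin{equation}\label{robin}
m(x)=\lim_{y\to x}\Bigl[G(x,y)+\frac1{4\pi}\log\frac{\mu(B_{x,y})}\pi\Bigr],
\end{equation}
where $B_{x,y}$ is the $h$-disc with centre $x$ and radius $d_h(x,y)$. This is the usual Robin mass wherever the density is continuous and positive. Let $E$ be the prime form, $\mathcal A$ the Abel map and $\mathbb B$ the period matrix of $X$, and put
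\[
F(x,y)=|E(x,y)|^2\exp\bigl[-2\pi\im\mathcal A(x-y)^{\mathsf T}(\im\mathbb B)^{-1}\im\mathcal A(x-y)\bigr].
\]

\begin{Theorem}\label{explicit}
Let $\mu$ be the area measure of $\rho^{-2}(z)|{\rm d}z|^2$, where $\rho^{-2}\in L\log L$. Then the limit \eqref{robin} exists $\mu$-almost everywhere, $m\in L^1(\mu)$, Steiner's relation \eqref{steiner} holds, and
\begin{equation}\label{holom}
\reg\zeta_\Delta(1)=\frac{A(\gamma-\log2)}{2\pi}+\frac1{4\pi A}\iint\log\frac{F(x,y)}{\rho(x)\rho(y)}\dd\mu(x)\dd\mu(y).
\end{equation}
\end{Theorem}

For polyhedra this gives \cite[Theorems 1.2 and 1.3]{KK}. (The coefficient $2\pi$ of the quadratic term in \cite[(1.9)]{KK} should read $\pi$.) By Theorem~\ref{main}, the hypothesis on $\rho$ cannot be weakened.

{\bf 2.} Let $\gamma_g$ be the infimum of $\gamma(X,\mu)$ over all $X$ of genus $g$ and all $\mu$. Morpurgo \cite{Morpurgo} showed that the round sphere, for which $\gamma(X,\mu)=2\gamma-1$, minimizes among smooth metrics of genus zero. This is equivalent to the logarithmic Hardy--Littlewood--Sobolev inequality \cite{Beckner,CL}. Okikiolu \cite{Ok1,Ok2} proved that every conformal class of positive genus contains a metric with a smaller value. In Section~\ref{sec3} we obtain a lower bound in every genus. It is sharp both for $g=0$ and as $g\to\infty$.

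\begin{Theorem}\label{genus}
For every $X$ of genus $g$, every $\mu$ and every integer $k\ge2$,
\begin{equation}\label{lower}
\gamma(X,\mu)\ge2\gamma-\log(g+k-1)-\frac2k.
\end{equation}
The infimum of $\gamma(X,\mu)$ over polyhedra of genus $g$ equals $\gamma_g$, and
\begin{equation}\label{asymp}
2\gamma-\log g-\sqrt{8/g}\ \le\ \gamma_g\ \le\ 2\gamma-\log g+o(1),\qquad g\to\infty.
\end{equation}
\end{Theorem}

For $k=2$ the bound is $2\gamma-1-\log(g+1)$, which contains Morpurgo's inequality. The upper bound in \eqref{asymp} is realized by hyperbolic surfaces.

{\bf 3.} The hexagonal torus is known to be optimal among flat tori \cite{Montgomery,OPS,Ok1}, and the flat metric is optimal in its conformal class if $\lambda_1A\ge\pi^3$ \cite{LL}. On long tori, however, non-flat metrics do better than the flat one \cite{DS,Ok1}. In Section~\ref{sec4} we solve the problem over all conformal classes of genus one.

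\begin{Theorem}\label{torus}
One has
\[
\gamma_1=2\gamma-\log\frac{3\,\Gamma(1/3)^6}{8\pi^3}=2\gamma-1.497\ldots.
\]
This value is attained only if $X=\mathbb C/(\mathbb Z+{\rm e}^{{\rm i}\pi/3}\mathbb Z)$ and $\mu$ is the area measure of a flat metric.
\end{Theorem}

We do not determine $\gamma_g$ exactly for any $g\ge2$, nor the true order of the remainder in \eqref{asymp}.

\section{Steiner's formula for arbitrary measures}\label{sec2}

This section contains the proofs of Theorems~\ref{main} and~\ref{explicit}. Until the last subsection we normalize $A=1$.

\subsection{Smooth reference metrics}
Let $0<\nu_1\le\nu_2\le\cdots$ and $u_1,u_2,\dots$ be the non-zero eigenvalues and the real orthonormal eigenfunctions of a smooth conformal metric $h$ of unit area. Recall that
\begin{equation}\label{energy}
\E_h(\mu)=\sum_j\frac1{\nu_j}\Bigl(\int u_j\dd\mu\Bigr)^2=\sup_u\frac{\bigl(\int u\dd\mu-\int u\dd\mu_h\bigr)^2}{D(u)}\in[0,+\infty],
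\end{equation}
where $u$ runs over non-constant smooth functions.

\begin{Lemma}\label{local}
Uniformly in $x\in X$, as $N\to\infty$, one has $\nu_N\sim4\pi N$, $\sum_{j\le N}u_j(x)^2\sim N$, and
\[
e_N(x):=4\pi\sum_{j\le N}\frac{u_j(x)^2}{\nu_j}=\log N+4\pi m_h(x)+2\gamma+\log\pi+o(1).
\]
\end{Lemma}

\begin{proof}
The local Weyl law \cite{Hormander} states that $\sum_{\nu_j\le\nu}u_j(x)^2=\nu/4\pi+O(\nu^{1/2})$ uniformly in $x$. This gives the first two claims. Partial summation gives, with one and the same function $C(x)$,
\[
\sum_{\nu_j\le\nu}\frac{u_j(x)^2}{\nu_j}=\frac{\log\nu}{4\pi}+C(x)+O(\nu^{-1/2}),\qquad
\lim_{s\downarrow1}\Bigl(\sum_j\frac{u_j(x)^2}{\nu_j^s}-\frac1{4\pi(s-1)}\Bigr)=C(x).
\]
The pointwise form of Steiner's relation for smooth metrics (\cite{Steiner}, \cite[Appendix B]{FKZ}) says that $C(x)=m_h(x)-(\log2-\gamma)/2\pi$. Now take $\nu=\nu_N$. The terms with $\nu_j=\nu_N$ contribute $O(\nu_N^{-1/2})$.
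\end{proof}

For $\mu$ of finite energy, put
\[
W_h(\mu)=2\gamma+\log\pi+4\pi\int m_h\dd\mu-4\pi\E_h(\mu).
\]
Let $h'={\rm e}^\phi h$ also have unit area. Then $G_{h'}(x,y)=G_h(x,y)-v(x)-v(y)$ with a smooth $v$, and $m_{h'}=m_h-2v+\phi/4\pi$. Hence
\begin{equation}\label{change}
W_{h'}(\mu)=W_h(\mu)+\int\phi\dd\mu,\qquad \Ent_{h'}(\mu)=\Ent_h(\mu)-\int\phi\dd\mu.
\end{equation}
The Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE} states that $\Ent_h(\mu)$ is the supremum of $\int\phi\dd\mu$ over continuous, and hence over smooth, $\phi$ with $\int{\rm e}^\phi\dd\mu_h=1$. Therefore
\begin{equation}\label{DV}
\sup_{h'}W_{h'}(\mu)=W_h(\mu)+\Ent_h(\mu),\qquad\text{and}\qquad\inf_{h'}\Ent_{h'}(\mu)=0\ \text{ if }\Ent_h(\mu)<\infty.
\end{equation}

\subsection{The lower bound}
For a bounded operator $T\ge0$, let $\Tr_NT$ be the sum of its first $N$ max-min values. By Ky Fan's principle, $\Tr_NT$ is the supremum of $\Tr PT$ over orthogonal projections $P$ of rank at most $N$. In particular, $\Tr_N$ is subadditive.

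Let $\mathcal H$ be the completion of $\{u\in C^\infty(X):\int u\dd\mu_h=0\}$ in the norm $D^{1/2}$. It has the orthonormal basis $u_j/\sqrt{\nu_j}$. If $\lambda_1>0$, the form $\Var_\mu$ defines a bounded operator $V\ge0$ in $\mathcal H$, and $\Tr_NV=\sum_{j\le N}\lambda_j^{-1}$.

\begin{Proposition}\label{below}
If $\lambda_1>0$, then $\E_h(\mu)<\infty$ and $\liminf_{N\to\infty}(4\pi\Tr_NV-\log N)\ge W_h(\mu)$.
\end{Proposition}

\begin{proof}
Since $\mu$ is not concentrated at a point, there are discs $B_1,B_2$ of positive measure with disjoint closures. Write $1=\chi_1+\chi_2$, where $\chi_i$ is smooth and vanishes on $B_i$. From $2\Var_\mu(v)=\iint(v(x)-v(y))^2\dd\mu\dd\mu$ we get
\[
\mu(B_i)\int(\chi_iu)^2\dd\mu\le2\Var_\mu(\chi_iu)\le2\lambda_1^{-1}D(\chi_iu).
\]
By the Poincar\'e inequality for $h$, it follows that $\int u^2\dd\mu\le CD(u)$ whenever $\int u\dd\mu_h=0$. So \eqref{energy} is finite. Projecting onto the first $N$ basis vectors gives
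\[
4\pi\Tr_NV\ge4\pi\sum_{j\le N}\frac{\Var_\mu(u_j)}{\nu_j}\ge\int e_N\dd\mu-4\pi\E_h(\mu),
\]
and Lemma~\ref{local} completes the proof.
\end{proof}

\subsection{The upper bound}
The previous bound is almost attained when the entropy relative to $h$ is small.

\begin{Proposition}\label{above}
Let $\mu=f\mu_h$ and $\delta=\Ent_h(\mu)<\infty$. Then $\lambda_1>0$, and for every integer $Q\ge1$,
\[
\limsup_{N\to\infty}(4\pi\Tr_NV-\log N)\le W_h(\mu)+(1+\log Q)\sqrt\delta+16\delta+\frac2Q.
\]
\end{Proposition}

\begin{proof}
For $0\le w\in L^1(\mu_h)$ and a bounded sequence $a=(a_j)$ of non-negative numbers, put
\[
\Sigma_N(w,a)=\sup\sum_{i=1}^N\int w\Bigl(\sum_j\sqrt{a_j}\,\xi^i_ju_j\Bigr)^2\dd\mu_h,
\]
where the supremum is over orthonormal systems $\xi^1,\dots,\xi^N$ of finitely supported real sequences. This quantity is monotone and countably subadditive in $w$. Bessel's inequality and the orthonormality of the $u_j$ give, respectively,
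\begin{equation}\label{two}
\Sigma_N(w,a)\le\int w\sum_ja_ju_j^2\dd\mu_h,\qquad\Sigma_N(w,a)\le N\|w\|_\infty\sup_ja_j.
\end{equation}
It is also subadditive in $a$. Indeed, for bounded $w$ let $C\xi=\sqrt w\sum_j\sqrt{a_j}\,\xi_ju_j$. Then $\Sigma_N(w,a)=\Tr_NC^*C=\Tr_NCC^*$, and $CC^*$ depends linearly on $a$. The general case follows by monotone convergence.

Take $a_j=1/\nu_j$, $a'_j=\min(a_j,a_N)$ and $r=(f-1)_+$. We split $a=(a-a')+a'$ and use $f\le1+r$ in the second part. By \eqref{two},
\[
\Sigma_N(f,a)\le\int\sum_{j\le N}(a_j-a_N)u_j^2\dd\mu+Na_N+\Sigma_N(r,a').
\]
By Lemma~\ref{local}, the two terms containing $a_N$ cancel up to $o(1)$. Thus
\begin{equation}\label{split}
4\pi\Sigma_N(f,a)\le\int e_N\dd\mu+4\pi\Sigma_N(r,a')+o(1).
\end{equation}

Write $r=\sum_{i\ge0}r_i$, where $r_0$ is the restriction of $r$ to $\{r\le1\}$ and $r_i$ is its restriction to $\{2^{i-1}<r\le2^i\}$ for $i\ge1$. For each $i$, cut the sequence $a'$ at the index $N_i=4^iQN$. Apply the first bound in \eqref{two} to the part $j\le N_i$ and the second to the rest. Lemma~\ref{local} gives
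\begin{align*}
4\pi\Sigma_N(r_i,a')&\le\int r_i\Bigl(4\pi a_N\sum_{j\le N}u_j^2+e_{N_i}-e_N\Bigr)\dd\mu_h+\frac{4\pi N2^i}{\nu_{N_i}}\\
&\le\|r_i\|_1\bigl(1+\log Q+i\log4+o(1)\bigr)+\frac{1+o(1)}{2^iQ},
\end{align*}
where $o(1)$ is uniform in $i$. Pinsker's inequality gives $\|r\|_1=\frac12\|f-1\|_1\le\sqrt\delta$. If $i\ge1$ and $r_i\ne0$, then $f>2$ and $i\log4\le4\log f$. Moreover, $f\log f\le4(f\log f-f+1)$ for $f\ge2$. Hence $\sum_ii\log4\,\|r_i\|_1\le16\delta$, and summation over $i$ yields
\begin{equation}\label{tail}
\limsup_{N\to\infty}4\pi\Sigma_N(r,a')\le(1+\log Q)\sqrt\delta+16\delta+2/Q.
\end{equation}

In particular, $\Sigma_N(f,a)<\infty$. So the form $\int u^2\dd\mu$ defines a bounded operator $T$ in $\mathcal H$, with $\Tr_NT=\Sigma_N(f,a)$, and $\lambda_1>0$. We have $T=V+R$, where $R$ is the operator of the form $(\int u\dd\mu)^2$. It has rank at most one, and $\Tr R=\E_h(\mu)$ by \eqref{energy}. Enlarging any projection of rank $N-1$ so that its range contains the range of $R$, we obtain
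\[
\Tr_{N-1}V+\E_h(\mu)\le\Tr_NT.
\]
Combine this with \eqref{split}, \eqref{tail} and Lemma~\ref{local}.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
By scaling we may assume $A=1$. If $\lambda_1=0$, both limits are $+\infty$, and the entropy is infinite by Proposition~\ref{above}. Let $\lambda_1>0$. Proposition~\ref{below} holds for every smooth $h'$, so \eqref{DV} gives
\[
\liminf_{N\to\infty}(4\pi\Tr_NV-\log N)\ge W_h(\mu)+\Ent_h(\mu).
\]
If the entropy is infinite, this shows that $\gamma(X,\mu)=+\infty$. Otherwise, apply Proposition~\ref{above} to metrics $h'$ with $\Ent_{h'}(\mu)\to0$, and then let $Q\to\infty$. By \eqref{DV}, the upper limit is at most $W_h(\mu)+\Ent_h(\mu)$. This proves \eqref{formula}.

It remains to prove \eqref{link}. Put $x_j=4\pi/\lambda_j$, $y_j=1/j$ and $D_N=\sum_{j\le N}(x_j-y_j)$, so that $D_N\to D_\infty:=\gamma(X,\mu)-\gamma$. By convexity,
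\[
sy_j^{s-1}(x_j-y_j)\le x_j^s-y_j^s\le sx_j^{s-1}(x_j-y_j).
\]
Summation by parts in the left inequality gives
\[
\sum_jx_j^s-\sum_jy_j^s\ge s\sum_j\bigl(y_j^{s-1}-y_{j+1}^{s-1}\bigr)D_j.
\]
The weights are non-negative, their sum is $1$, and each tends to zero as $s\downarrow1$. Hence the lower limit of the left side is at least $D_\infty$. If $D_\infty$ is finite, then $x_j>0$ and $x_j\downarrow0$. The same argument with the weights $x_j^{s-1}-x_{j+1}^{s-1}$, whose sum $x_1^{s-1}$ tends to $1$, bounds the upper limit by $D_\infty$. Since $\sum_jy_j^s=(s-1)^{-1}+\gamma+o(1)$, we conclude that $(4\pi)^s\zeta_\Delta(s)-(s-1)^{-1}\to\gamma(X,\mu)$. This is \eqref{link}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Write $\hat\mu=f\mu_h$. The inequality $2\pi|G_h|f\le f\log_+f+{\rm e}^{2\pi|G_h|}$ shows that the functions $G_h(x,\cdot)f$, $x\in X$, are uniformly integrable. So $U$ is continuous. At every Lebesgue point of $f$ with $f(x)>0$, the limit \eqref{robin} exists and equals
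\[
m(x)=m_h(x)+\frac1{4\pi}\log(Af(x))-2U(x)+\E_h(\hat\mu).
\]
Integrating and using \eqref{formula}, we find
\begin{equation}\label{intm}
4\pi\int m\dd\hat\mu=\gamma(X,\mu)-2\gamma-\log\pi+\log A.
\end{equation}
Together with \eqref{link}, this gives \eqref{steiner}. For the smooth metric $h=\rho_h^{-2}|{\rm d}z|^2$, the formula of Verlinde and Verlinde (\cite{VV}, \cite[(1.6), (1.7)]{KK}) states that
\[
G_h(x,y)=\frac{m_h(x)+m_h(y)}2-\frac1{4\pi}\log\frac{F(x,y)}{\rho_h(x)\rho_h(y)}.
\]
Integrate it against $\hat\mu\otimes\hat\mu$ and use $\rho^{-2}=Af\rho_h^{-2}$. This gives $4\pi\int m\dd\hat\mu=\iint\log\frac{F(x,y)}{\rho(x)\rho(y)}\dd\hat\mu\dd\hat\mu$, and \eqref{holom} follows.
\end{proof}

\section{Lower bound for $\reg\zeta_\Delta(1)$ in terms of the genus}\label{sec3}

Theorem~\ref{genus} will follow from a pointwise comparison of the Robin mass with a Bergman kernel. Let $h$ be a smooth conformal metric of unit area. We omit the index $h$ from $G$, $m$ and $\E$. Put $dd^c=\frac{\rm i}{2\pi}\partial\bar\partial$, and choose a line bundle $L$ of degree $k\ge2$ with a Hermitian metric ${\rm e}^{-\phi}$ such that $dd^c\phi=k\mu_h$. Let $K$ be the canonical bundle. A holomorphic section $\omega=\omega(z)\,{\rm d}z$ of $K\otimes L$ defines the measure $|\omega|^2=|\omega(z)|^2{\rm e}^{-\phi}\dd\re z\dd\im z$, and hence a norm $\|\omega\|^2=\int_X|\omega|^2$. Define the Bergman density $b$ by $\sum_i|\omega_i|^2=b\,\mu_h$, where $(\omega_i)$ is an orthonormal basis of $H^0(X,K\otimes L)$.

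\begin{Proposition}\label{suita}
At every point of $X$ one has ${\rm e}^{-4\pi m}\le\pi{\rm e}^{2/k}\,b$. Consequently,
\begin{equation}\label{expm}
\int_X{\rm e}^{-4\pi m}\dd\mu_h\le\pi{\rm e}^{2/k}(g+k-1).
\end{equation}
\end{Proposition}

Equality holds on the round sphere with $k=2$. The proposition is an analogue for closed surfaces of Suita's inequality, proved in \cite{Blocki,GZ}. Lemma~\ref{BL} below follows the method of Berndtsson and Lempert \cite{BeLe}. The envelopes to which we apply it come from the Hele-Shaw flow and from canonical growth conditions \cite{RWN,WN}. Extension theorems based on such envelopes were obtained by He, Testorf and Wang \cite{HTW}. Lemmas~\ref{frostman} and~\ref{onedim} connect this construction with the Robin mass.

\subsection{Potentials with a prescribed pole}
Fix $x\in X$ and a coordinate $z$ with $z(x)=0$ and $h=|{\rm d}z|^2$ at $x$. Put $G_x=G(x,\cdot)$ and $G\sigma=\int G(\cdot,y)\dd\sigma(y)$. Then
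\[
dd^c(-4\pi G\sigma)=\sigma-\sigma(X)\mu_h,\qquad-4\pi G_x=\log|z|^2-4\pi m(x)+o(1)\quad(z\to0).
\]
For $0\le\alpha\le1$, let $\mathcal P_\alpha$ be the set of quasi-subharmonic functions $\psi\le0$ with $dd^c\psi\ge-\mu_h$ for which the limit
\[
c(\psi)=\lim_{z\to0}\bigl(\psi-\alpha\log|z|^2\bigr)
\]
exists and is finite. Put $c(\alpha)=\sup_{\mathcal P_\alpha}c(\psi)$. We have $0\in\mathcal P_0$ and $c(0)=0$. Also $\psi_*:=4\pi(\min G_x-G_x)\in\mathcal P_1$. Taking convex combinations shows that $c$ is concave and bounded below. It is bounded above by the maximum principle, applied to the subharmonic function $\psi-\alpha\log|z|^2+\phi/k$ in a fixed coordinate disc.

\begin{Lemma}\label{frostman}
One has $2\int_0^1c(\alpha)\dd\alpha\ge-4\pi m(x)$.
\end{Lemma}

\begin{proof}
Put $\alpha_j=j/n$ for $0\le j\le n$. Let $\sigma_j$ minimize the lower semicontinuous functional $\E(\sigma)+2\alpha_jG\sigma(x)$ among positive measures of mass $1-\alpha_j$, and let $w_j$ be the minimum. We can take $\sigma_0=\mu_h$ and $\sigma_n=0$, so $w_0=w_n=0$. For $j<n$ put
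\[
U_j=\alpha_jG_x+G\sigma_j,\qquad\ell_j=\frac1{1-\alpha_j}\int U_j\dd\sigma_j.
\]
We recall Frostman's argument. Varying $\sigma_j$ towards smooth measures gives $U_j\ge\ell_j$ almost everywhere, and hence everywhere, because $-U_j$ is quasi-subharmonic. Therefore $U_j=\ell_j$ holds $\sigma_j$-almost everywhere, and by lower semicontinuity on all of $\operatorname{supp}\sigma_j$. In particular, $x\notin\operatorname{supp}\sigma_j$ for $j\ge1$. Thus $4\pi(\ell_j-U_j)\in\mathcal P_{\alpha_j}$, and
\begin{equation}\label{cj}
c(\alpha_j)\ge4\pi\bigl(\ell_j-G\sigma_j(x)-\alpha_jm(x)\bigr).
\end{equation}

Positivity of the energy of $\sigma_{j+1}-\sigma_j$, together with $U_j\ge\ell_j$, gives
\[
\E(\sigma_{j+1})\ge2\int G\sigma_j\dd\sigma_{j+1}-\E(\sigma_j)\ge2(1-\alpha_{j+1})\ell_j-2\alpha_jG\sigma_{j+1}(x)-\E(\sigma_j).
\]
Since $w_j=2(1-\alpha_j)\ell_j-\E(\sigma_j)$, this means that
\[
w_{j+1}-w_j\ge\frac2n\bigl(G\sigma_{j+1}(x)-\ell_j\bigr).
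\]
Sum over $j<n$ and use $G\sigma_0=G\sigma_n=0$. We get $\sum_{j<n}(\ell_j-G\sigma_j(x))\ge0$. Now \eqref{cj} yields $\frac1n\sum_{j<n}c(\alpha_j)\ge-4\pi m(x)\frac{n-1}{2n}$. Let $n\to\infty$.
\end{proof}

\subsection{Estimate of the Bergman density}
Put
\[
\varphi(s)=\sup_{0\le\alpha\le1}\bigl(\alpha s+c(\alpha)\bigr),\qquad Z=\int_{\mathbb R}{\rm e}^{s-k\varphi(s)}\dd s.
\]
The function $\varphi$ is convex and $\varphi(s)-\max(s,0)$ is bounded, so $0<Z<\infty$.

\begin{Lemma}\label{BL}
One has $b(x)\ge1/(\pi Z)$.
\end{Lemma}

\begin{proof}
Take a finite family of functions $\psi_i\in\mathcal P_{\alpha_i}$ containing $0$ and $\psi_*$. For $t\in\mathbb C$ put
\[
\Psi_t=\max_i(\psi_i+\alpha_i\re t),\qquad b_t=\sup_{\omega\ne0}\frac{|\omega(0)|^2{\rm e}^{-\phi(0)}}{\int_X{\rm e}^{-k\Psi_t}|\omega|^2}.
\]
Then $\Psi_0=0$ and $b_0=b(x)$. The weight $\phi+k\Psi_t$ is plurisubharmonic on $X\times\mathbb C$, locally bounded, and Lipschitz in $t$.

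The theorem of Berndtsson and P\u aun \cite[Theorem 0.1]{BP} states the following. For a surjective projective map and a line bundle $L$ with a possibly singular metric of semipositive curvature, the fibrewise Bergman kernel of $K\otimes L$ has plurisubharmonic logarithm, unless it vanishes identically. Applied to $X\times\mathbb C\to\mathbb C$, it shows that $\log b_t$ is subharmonic in $t$. Since $\log b_t$ depends only on $\re t$, it is convex for real $t$.

For large real $t$ we have $\Psi_t\le C$ on the disc $|z|\le{\rm e}^{-t/2}$, so the mean value inequality gives $b_t\le C{\rm e}^t$. The convex function $\log b_t-t$ is therefore bounded above on $[0,\infty)$, and hence non-increasing.

Since $\deg(K\otimes L)\ge2g$, there is a section $\omega$ with $|\omega(0)|^2{\rm e}^{-\phi(0)}=1$. Then
\[
\frac1{b(x)}\le\frac{{\rm e}^t}{b_t}\le{\rm e}^t\int_X{\rm e}^{-k\Psi_t}|\omega|^2,\qquad t\ge0.
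\]
Outside a fixed coordinate disc we have $\Psi_t\ge\psi_*+t\ge t-C$, so this region contributes $O({\rm e}^{(1-k)t})$. Inside the disc, substitute $z={\rm e}^{-t/2}\xi$. Then $\Psi_t\ge\max(0,\log|\xi|^2-C)$, and $\Psi_t\to\tilde\varphi(\log|\xi|^2)$ pointwise, where $\tilde\varphi(s)=\max_i(\alpha_is+c(\psi_i))$. Dominated convergence gives
\[
\frac1{b(x)}\le\pi\int_{\mathbb R}{\rm e}^{s-k\tilde\varphi(s)}\dd s.
\]
Finally, enlarge the family so that $\tilde\varphi$ increases to $\varphi$.
\end{proof}

\begin{Lemma}\label{onedim}
One has $\log Z+2\int_0^1c(\alpha)\dd\alpha\le2/k$.
\end{Lemma}

\begin{proof}
Let $s\colon(0,1)\to\mathbb R$ be the inverse of the distribution function of the probability measure $Z^{-1}{\rm e}^{s-k\varphi(s)}\dd s$. Then $s\in C^1$, $s(u)=O(|\log u(1-u)|)$, and
\[
\log Z=s(u)-k\varphi(s(u))+\log s'(u).
\]
Put $\theta=1-2/k$, $\alpha(u)=\frac k2(u-\theta)_+$ and $w(u)=\int_0^u(1-k\alpha)$. Explicitly, $w=u$ on $[0,\theta]$ and $w=(1-\alpha)(\alpha+\theta)$ on $[\theta,1]$. So $w>0$ on $(0,1)$, and $w$ vanishes linearly at both ends. From $\varphi(s)\ge\alpha s+c(\alpha)$ and $\log s'\le ws'-1-\log w$ we obtain
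\[
\log Z\le(ws)'-kc(\alpha(u))-1-\log w.
\]
Integrate over $(0,1)$. The first term contributes zero. Since $c(0)=0$, we have $k\int_0^1c(\alpha(u))\dd u=2\int_0^1c$. Thus
\[
\log Z+2\int_0^1c\le-1-\int_0^1\log w\dd u=1-\theta-\theta^2\log\theta-(1-\theta^2)\log(1+\theta).
\]
The right side is at most $1-\theta=2/k$, because $-\theta^2\log\theta\le\theta(1-\theta)\le(1-\theta^2)\log(1+\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{suita}]
The three lemmas give $-\log(\pi b(x))\le\log Z\le2/k+4\pi m(x)$. By the Riemann--Roch theorem, $\int b\dd\mu_h=g+k-1$, and \eqref{expm} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{genus}}
\subsubsection*{The lower bound}
For smooth metrics, \eqref{lower} follows from \eqref{expm}, Jensen's inequality and \eqref{intm}. For general $\mu$ we may assume, by Theorem~\ref{main}, that $\mu=f\mu_h$ has unit mass and finite entropy. The heat regularizations $f_t={\rm e}^{-t\Delta_h}f$ are smooth and positive, and converge to $f$ in $L^1$ as $t\to0$. Their entropy does not exceed that of $f$, by Jensen's inequality. Their energy tends to that of $f$, by \eqref{energy}. So \eqref{formula} gives
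\begin{equation}\label{smoothing}
\limsup_{t\to0}\gamma(X,f_t\mu_h)\le\gamma(X,\mu),
\end{equation}
which proves \eqref{lower}. The choice $k=\lceil\sqrt{2g}\,\rceil$ gives the left inequality in \eqref{asymp}.

\subsubsection*{Approximation by polyhedra}
By \eqref{smoothing}, it suffices to approximate a smooth metric $h$. Let $\kappa$ be its curvature. Take a maximal $\delta$-separated set $\{P_j\}$ with Voronoi cells $Q_j$, and put
\[
u_\delta(x)=2\sum_j\int_{Q_j}\bigl(G(x,P_j)-G(x,y)\bigr)\kappa(y)\dd\mu_h(y).
\]
The metric ${\rm e}^{u_\delta}h$ is flat away from the $P_j$ and has conical angles $2\pi-\int_{Q_j}\kappa\dd\mu_h=2\pi+O(\delta^2)$. Hence it is polyhedral for small $\delta$.

Since $|\nabla_yG|\le C/d(x,y)$, the cells at distance more than $4\delta$ from $x$ contribute $O(\delta)$ to $u_\delta(x)$. The number of remaining cells is bounded. Therefore
\[
|u_\delta(x)|\le C\delta+C\delta^2\bigl|\log\operatorname{dist}(x,\{P_j\})\bigr|.
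\]
Integrating over each cell, we find $\int({\rm e}^{2|u_\delta|}-1)\dd\mu_h\to0$, so ${\rm e}^{u_\delta}\to1$ in $L^2$. The right side of \eqref{formula} is continuous under $L^2$ convergence of the density. Thus $\gamma(X,{\rm e}^{u_\delta}\mu_h)\to\gamma(X,\mu_h)$.

\subsubsection*{Hyperbolic surfaces}
There are $c>0$ and, for all large $g$, hyperbolic surfaces $X_g$ of genus $g$ with the following properties:
\begin{itemize}
\item the systole and $\lambda_1$ are at least $c$;
\item for each $R$, the proportion of the area on which the injectivity radius is less than $R$ tends to zero as $g\to\infty$.
\end{itemize}
Indeed, a Weil--Petersson random surface has the first property with probability bounded away from zero \cite[Section 4]{Mirzakhani}, and the second with probability tending to one \cite{Monk}.

Let $H_t$ and $p_t(r)$ be the heat kernels of $X_g$ and of the hyperbolic plane. The Green function $\int_0^\infty p_t(r)\dd t=-\frac1{2\pi}\log\tanh(r/2)$ of the plane has Robin mass $\frac{\log2}{2\pi}$. Hence
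\[
m(x)=\frac{\log2}{2\pi}+\int_0^\infty\bigl(H_t(x,x)-p_t(0)-A^{-1}\bigr)\dd t,\qquad A=4\pi(g-1).
\]
By \eqref{intm}, for every $T\ge1$,
\[
\frac{\gamma(X_g,\mu)-2\gamma+\log(g-1)}{4\pi}\le\int_0^T\!\!\int\bigl(H_t(x,x)-p_t(0)\bigr)\dd\hat\mu\dd t+\frac{\Tr{\rm e}^{-\Delta}}A\int_T^\infty{\rm e}^{-c(t-1)}\dd t.
\]
The difference $H_t(x,x)-p_t(0)$ is the sum of $p_t(r)$ over the lengths $r$ of the non-trivial geodesic loops at $x$. By the systole bound, all these lengths are at least $c$, and at most $C{\rm e}^R$ of them are below $R$. We also have $p_t(r)\le Ct^{-1}{\rm e}^{-r^2/8t}$ \cite[Section 7.4]{Buser}. So, for $t\le T$, the difference is bounded uniformly in $g$ and $x$, and it tends to zero as the injectivity radius at $x$ tends to infinity. Thus the first term on the right is $o(1)$, and the second is $O({\rm e}^{-cT})$ uniformly in $g$. Letting $g\to\infty$ and then $T\to\infty$ proves the right inequality in \eqref{asymp}. \qed

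\section{The minimum of $\reg\zeta_\Delta(1)$ in genus one}\label{sec4}

We now prove Theorem~\ref{torus}. Let $X=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ with $|\re\tau|\le1/2$ and $|\tau|\ge1$. Put $p=\pi\im\tau\ge\pi\sqrt3/2$, and let $h$ be the flat metric of unit area. We may assume that $\mu=f\mu_h$ has unit mass and finite entropy. Kronecker's limit formula gives $4\pi m_h=-\log(4\pi^2\im\tau\,|\eta(\tau)|^4)$, where $\eta$ is the Dedekind function (see \cite[Appendix]{Ok1}). So \eqref{formula} becomes
\begin{equation}\label{gtorus}
\gamma(X,\mu)=2\gamma+\Upsilon(\tau)+\Ent_h(\mu)-4\pi\E_h(\mu),
\end{equation}
where, with $\sigma(n)\le n^2$ denoting the sum of the divisors of $n$,
\begin{equation}\label{ups}
\Upsilon(\tau)=-\log\bigl(4p|\eta(\tau)|^4\bigr)=\frac p3-\log4p+4\sum_{n\ge1}\frac{\sigma(n)}n{\rm e}^{-2pn}\cos(2\pi n\re\tau).
\end{equation}

\subsection*{Flat tori}
The next lemma is known: it follows from Montgomery's theorem \cite{Montgomery}. We include a short proof, since \cite[Section 5]{KK} asks for one.

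\begin{Lemma}\label{flat}
Up to the modular group, $\tau_0={\rm e}^{{\rm i}\pi/3}$ is the only point at which $\Upsilon$ attains its minimum.
\end{Lemma}

\begin{proof}
For $p\ge\pi\sqrt3/2$ we have $r:={\rm e}^{-2p}<0.0044$, so $\sum_{n\ge2}n\sigma(n)r^{n-1}<0.04$. Using $|\sin nt|\le n|\sin t|$, we see from \eqref{ups} that $\Upsilon$ is strictly decreasing in $\re\tau\in[0,1/2]$. It is also even in $\re\tau$. On the line $\re\tau=1/2$ we have $\partial_p^2\Upsilon\ge p^{-2}-17{\rm e}^{-2p}>0$. Finally, $\tau_0$ is a critical point, because $\Upsilon$ is invariant under a modular transformation of order three fixing $\tau_0$.
\end{proof}

The classical value $|\eta(\tau_0)|=3^{1/8}\Gamma(1/3)^{3/2}/2\pi$ gives $\Upsilon(\tau_0)=-\log\bigl(3\Gamma(1/3)^6/8\pi^3\bigr)=-1.497\ldots$.

\subsection*{Symmetrization}
Let $f^*$ be the decreasing rearrangement of $f$ on $(0,1)$, and put $M(a)=\int_0^af^*$. Then $a\le M(a)\le1$, and $\mu(\Omega)\le M(\mu_h(\Omega))$ for every Borel set $\Omega$. Put $J(a)=\min(a,1-a,1/p)$.

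\begin{Lemma}\label{sym}
One has
\[
4\pi\E_h(\mu)\le\int_0^1\frac{(M-a)^2}{J(a)}\dd a,\qquad\Ent_h(\mu)\ge\int_0^1\frac{(M-a)^2}{a(1-a)}\dd a.
\]
\end{Lemma}

\begin{proof}
On a flat torus, the regions of least perimeter are discs, bands bounded by two shortest closed geodesics, and complements of discs \cite{HHM}. Here the shortest closed geodesic has length $(\pi/p)^{1/2}$. So a region of area $a$ has squared perimeter at least $4\pi J(a)$.

Let $u$ be smooth and put $a(t)=\mu_h\{u>t\}$. At regular values $t$, the Cauchy--Schwarz inequality gives $4\pi J(a(t))\le-a'(t)\int_{u=t}|\nabla u|$. Using this, the Cauchy--Schwarz inequality in $t$ and the coarea formula, we get
\[
\int u\dd\mu-\int u\dd\mu_h\le\int_{\mathbb R}\bigl(M(a(t))-a(t)\bigr)\dd t\le\Bigl(\int_0^1\frac{(M-a)^2}{4\pi J(a)}\dd a\Bigr)^{1/2}D(u)^{1/2}.
\]
The first claim follows from \eqref{energy}.

For the second claim, place $f^*$ on the round sphere of unit area, as a function of the area $a$ of a polar cap. This preserves the entropy. The boundary of the cap has squared length $4\pi a(1-a)$, so the energy is $\int_0^1\frac{(M-a)^2}{4\pi a(1-a)}\dd a$. By \eqref{formula}, the claim is inequality \eqref{lower} with $g=0$ and $k=2$.
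\end{proof}

\subsection*{The case $p\le4$}
This is the range treated in \cite{LL}. Here $J(a)>a(1-a)$ for almost every $a$. By Lemma~\ref{sym}, $\Ent_h(\mu)\ge4\pi\E_h(\mu)$, with equality only if $M(a)\equiv a$, that is, $f=1$. By \eqref{gtorus} and Lemma~\ref{flat}, $\gamma(X,\mu)\ge2\gamma+\Upsilon(\tau_0)$, with equality only for the flat hexagonal torus.

\subsection*{The case $p>4$}
Since $0\le M-a\le1-a$, Lemma~\ref{sym} gives
\[
4\pi\E_h(\mu)-\Ent_h(\mu)\le I(p):=\int_0^1(1-a)^2\Bigl(p-\frac1{a(1-a)}\Bigr)_+\dd a.
\]
We have $I(4)=0$ and
\[
I'(p)=\int_{a(1-a)>1/p}(1-a)^2\dd a=\frac13\Bigl(1-\frac1p\Bigr)\sqrt{1-\frac4p}\le\frac13-\frac1p,
\]
because $(1-t)^2(1-4t)=(1-3t)^2-4t^3$. Hence $I(p)\le\frac{p-4}3-\log\frac p4$. For $p>4$, the last term in \eqref{ups} is less than $0.002$ in absolute value. Therefore
\[
\gamma(X,\mu)-2\gamma\ge\Upsilon(\tau)-I(p)\ge\frac43-\log16-0.002>-1.45>\Upsilon(\tau_0).
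\]
This completes the proof of Theorem~\ref{torus}. \qed

\begin{Remark}
A tetrahedron with all conical angles equal to $\pi$ is the quotient of a flat torus by $z\mapsto-z$. It has half the area of the torus, and the same non-zero eigenvalues with half the multiplicities \cite[Section 5]{KK}. Its constant \eqref{limits} is therefore $2\gamma+\Upsilon(\tau)+\log2$. By Lemma~\ref{flat}, the regular tetrahedron is the unique minimizer of $\reg\zeta_\Delta(1)$ among such tetrahedra of given area, as suggested on numerical grounds in \cite{KK}.
\end{Remark}

\end{document}
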